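\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Balanced Cycle-Linkings and Independent Sets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang recently proved that, for $\alpha\ge3$ and large $n$, a balanced
cycle-linking of $\alpha$ cliques has the largest number of independent sets
of each size among $2$-connected graphs of order $n$ and independence number
$\alpha$. We give a short proof of this theorem, with the same equality cases
and the same threshold on $n$. The only results we quote are the classical
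theorems of Zykov and Brooks. A vertex-deletion induction takes the place of
the Frohmader and Frankl--F\"uredi--Kalai theorems. The best cyclic order is
reached by moving one vertex at a time between neighboring cliques, and an
improving move is read off from a maximum of a discrepancy function.
\end{abstract}

\section{Introduction}

Tur\'an's theorem \cite{Turan} determines how few edges a graph of given order
and independence number can have. The extremal graph $T(n,\alpha)$ has $n$
vertices and consists of $\alpha$ disjoint cliques of orders as equal as
possible. Zykov \cite{Zykov} showed that it also has the most independent sets
of every size.

Our graphs are finite and simple. We denote by $e(G)$, $\alpha(G)$ and $i_j(G)$
the number of edges, the independence number and the number of independent
$j$-sets of $G$, and we put $t(n,\alpha)=e(T(n,\alpha))$.

Under a connectivity assumption, edges must be added to $T(n,\alpha)$. For
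connected graphs, Bruy\`ere and M\'elot \cite{BM} maximized the total number of
independent sets, and Lehner and Wagner \cite{LW} maximized each $i_j$. For
$2$-connected graphs with $\alpha\ge3$ and $n\ge3\alpha$, Bougard and Joret
\cite{BJ} showed that the least number of edges is $t(n,\alpha)+\alpha$. It is
attained exactly by the \emph{cycle-linkings} of $T(n,\alpha)$, in which the
cliques are joined into a ring by $\alpha$ pairwise disjoint edges. Wang
\cite{Wang} then determined the maximum of each $i_j$ for large $n$.

To state his results, write $n=q\alpha+\rho$ with $0\le\rho<\alpha$. A
cycle-linking whose cliques have orders $q+w_0,\dots,q+w_{\alpha-1}$ around the
ring is denoted by $C_q(w)$. Here $w$ is a cyclic binary word of length
$\alpha$ with $\rho$ ones, which we extend periodically. A \emph{factor} is a
block of consecutive letters, and its \emph{weight} is its number of ones. The
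word is \emph{$k$-balanced} if, for each $s\le k$, the weights of its factors
of length $s$ differ by at most one. The word $b$ defined by
\[
 b_i=\floor{(i+1)\rho/\alpha}-\floor{i\rho/\alpha}
\]
is $k$-balanced for all $k$, since its factors of length $s$ have weight
$\floor{s\rho/\alpha}$ or $\ceil{s\rho/\alpha}$. The \emph{balanced
cycle-linking} is $B(n,\alpha)=C_q(b)$.

Let $I(G)=\sum_j i_j(G)x^j$ be the independence polynomial. We use $\preceq$
for the coefficientwise order on polynomials.

\begin{theorem}[Wang {\cite[Theorem~1.1]{Wang}}]\label{thm:main}
Let $\alpha\ge3$ and $n\ge3\alpha(\alpha-2)(\alpha+1)$. If $G$ is a
$2$-connected graph of order $n$ with $\alpha(G)=\alpha$, then
\[
 I(G)\preceq I(B(n,\alpha)),
\]
and the two polynomials coincide exactly when $G\cong B(n,\alpha)$.
\end{theorem}

The graphs that maximize a single coefficient are also known.

\begin{theorem}[Wang {\cite[Theorem~1.2]{Wang}}]\label{thm:fixed}
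Let $3\le\beta\le\alpha$ and $n\ge3\alpha(\beta-2)(\alpha+1)$. If $G$ is a
$2$-connected graph of order $n$ with $\alpha(G)=\alpha$, then
\[
 i_\beta(G)\le i_\beta(B(n,\alpha)),
\]
with equality exactly when $G\cong C_q(w)$ for a $\floor{\beta/2}$-balanced
word $w$.
\end{theorem}

\begin{remark}
Both theorems are stated in \cite{Wang} for sufficiently large $n$. The
explicit thresholds above are those of \cite[Remark~1.3]{Wang}.
\end{remark}

The proof in \cite{Wang}, the only one we know of, uses Frohmader's theorem on
flag complexes \cite{Frohmader}, the Frankl--F\"uredi--Kalai theorem \cite{FFK}
and the Bougard--Joret classification. Cyclic orders are compared there by
reversing blocks, in the manner of De Luca and Zamboni \cite{DZ}. This requires
showing that a shortest imbalance consists of two disjoint palindromes, and it
uses the uniqueness of the balanced cyclic word. We prove both theorems without
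any of these results.

\paragraph{Our approach.}
We keep Wang's division into graphs with $t(n,\alpha)+\alpha$ edges and graphs
with more. Within this outline there are three changes.

First, we compare cyclic orders only by exchanging two adjacent letters. This
moves a single vertex, so its effect follows from the deletion recurrence for
$I$. An exchange is an improvement when it is made at a violation of Markoff's
condition. Reutenauer \cite[Theorem~3.1]{Reutenauer} proved that this condition
characterizes balanced words; see also \cite{GLS}. We give a direct extremal
proof of the periodic case, which produces the word $b$ at the same time.

Second, we bound the independent sets of a graph with surplus edges by
induction. Either some vertex has larger degree than any vertex of
$T(n,\alpha)$, and we delete it, or Brooks' theorem gives a clique component,
and we delete that. The resulting inequality is a special case of the bound
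that Wang derives from \cite{FFK,Frohmader}.

Third, in our range of $n$ the graphs with few edges can be identified by a
greedy partition. This is Erd\H os's degree-majorization algorithm
\cite{Erdos}, as analyzed by F\"uredi \cite{Furedi}.

The clique-path identity in Lemma~\ref{lem:path} and the closing numerical
comparison are due to Wang, and we include their proofs.

\section{Preliminary}

\subsection{Independence polynomials of Tur\'an graphs}

For a vertex $v$ with closed neighborhood $N[v]$,
\begin{equation}\label{eq:delete}
 I(G)=I(G-v)+xI(G-N[v]),\qquad \alpha(G-N[v])\le\alpha(G)-1.
\end{equation}
Put $\tau_a(n)=I(T(n,a))$, where empty cliques are allowed and $\tau_0(0)=1$.
Let $a,n\ge1$ and $c=\ceil{n/a}$. Removing a largest clique from $T(n,a)$
leaves $T(n-c,a-1)$, and removing one vertex of that clique leaves $T(n-1,a)$.
Hence
\begin{align}
 \tau_a(n)&=\tau_a(n-1)+x\tau_{a-1}(n-c)=(1+cx)\,\tau_{a-1}(n-c),
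 \label{eq:tau}\\
 t(n,a)&=t(n-1,a)+c-1=t(n-c,a-1)+\tbinom c2.\label{eq:t}
\end{align}
In particular $\tau_a(n)$ is coefficientwise nondecreasing in $n$. Since
$n-\ceil{n/a}$ is nondecreasing in $n$, so is the increment
$\tau_a(n)-\tau_a(n-1)$. Therefore
\[
 \delta_a(n,m):=\tau_a(n)-\tau_a(n-m),
\]
a sum of $m$ consecutive increments, satisfies
\begin{equation}\label{eq:convex}
 \delta_a(n,m)\preceq\delta_a(n',m)\qquad(0\le m\le n\le n').
\end{equation}

\subsection{Two classical theorems}

\begin{theorem}[Zykov \cite{Zykov}]
If $G$ has at most $n$ vertices and $\alpha(G)\le a$, then
$I(G)\preceq\tau_a(n)$.
\end{theorem}

When $G$ has exactly $n$ vertices, the coefficient of $x^2$ gives Tur\'an's
bound $e(G)\ge t(n,a)$.

\begin{theorem}[Brooks \cite{Brooks}]
Let $k\ge3$. A graph of maximum degree at most $k$ is $k$-colorable unless one
of its components is $K_{k+1}$.
\end{theorem}

\section{Cycle-linked Tur\'an graphs}

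From now on $n=q\alpha+\rho$ with $\alpha\ge3$, $q\ge2$ and
$0\le\rho<\alpha$.

\subsection{The construction}

To build $C_q(w)$, take disjoint cliques of orders $q+w_0,\dots,q+w_{\alpha-1}$
and mark two distinct vertices in each, its \emph{entrance} and its
\emph{exit}. Then join the exit of each clique to the entrance of the next,
cyclically. The graph has $t(n,\alpha)+\alpha$ edges. It is Hamiltonian, and so
$2$-connected. Its independence number is $\alpha$, because the entrances are
independent. Rotating or reversing $w$ gives an isomorphic graph.

\subsection{Graphs with few edges}

The next statement is the part of \cite[Proposition~6]{BJ} that we need. Its
first step, the partition into cliques, is also a case of Brouwer's refinement
of Tur\'an's theorem \cite{Brouwer}.

\begin{proposition}\label{prop:few}
Let $q>3\alpha$, and let $G$ be a $2$-connected graph of order $n$ with
$\alpha(G)=\alpha$ and $e(G)\le t(n,\alpha)+\alpha$. Then $G$ is a
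cycle-linking of $T(n,\alpha)$.
\end{proposition}

\begin{proof}
Put $G_1=G$. While $G_i$ is nonempty, choose a vertex of minimum degree in
$G_i$, let $V_i$ be its closed neighborhood in $G_i$, and put
$G_{i+1}=G_i-V_i$. The chosen vertices are independent, so we obtain a
partition $V_1,\dots,V_\alpha$, possibly with empty parts. Let $\ell$ be the
number of \emph{cross edges}, those joining different parts, and let
$\sigma=\sum_i\binom{|V_i|}2$.

Each vertex of $V_i$ has degree at least $|V_i|-1$ in $G_i$. Summing over
$V_i$, the number of edges from $V_i$ to later parts is at least twice the
number of nonadjacent pairs in $V_i$. Thus
\[
 t(n,\alpha)+\alpha\ge e(G)\ge(\sigma-\ell/2)+\ell=\sigma+\ell/2.
\]
Every partition into $\alpha$ parts has $\sigma\ge t(n,\alpha)$, with equality
only if the part sizes differ by at most one. So $\ell\le2\alpha$. If
$|V_i|=q-k$ with $k\ge1$, then another part has at least $q+1$ vertices, and
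moving one of them to $V_i$ lowers $\sigma$ by at least $k$. Hence
$k\le\alpha$.

Every part therefore has at least $q-\alpha>\ell$ vertices, and so contains a
vertex on no cross edge. Two nonadjacent vertices in one part, together with
such a vertex from each other part, would form an independent set of size
$\alpha+1$. So all parts are cliques, and $e(G)=\sigma+\ell$.

By $2$-connectivity, at least two vertices of each part lie on cross edges,
whence $\ell\ge\alpha$. This forces $\sigma=t(n,\alpha)$ and $\ell=\alpha$. The
cliques thus form $T(n,\alpha)$, and each meets exactly two cross edges, at
distinct vertices. As $G$ is connected, they form a single ring.
\end{proof}

\section{Optimal cyclic orders}

\subsection{A clique-path identity}

For a linear binary word $u$, link cliques of orders $q+u_1,q+u_2,\dots$ as
above, but do not join the last to the first. Let $P_u$ be the independence
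polynomial of this \emph{clique-path}, with $P_\varepsilon=1$ for the empty
word. Write $u^R$ for the reversal of $u$, and ${}^-u$ and $u^-$ for $u$
without its first and its last letter, respectively. Put
$D_u=P_{{}^-u}-P_{u^-}$ and $D_\varepsilon=0$.

\begin{lemma}[{\cite[Lemma~4.1]{Wang}}]\label{lem:path}
For all letters $\xi,\eta\in\{0,1\}$,
\begin{equation}\label{eq:D}
 D_{\xi u\eta}=(\eta-\xi)xP_u+x^2D_u.
\end{equation}
Moreover, $P_u+xD_u$ has positive coefficients in degrees $0,\dots,|u|$.
\end{lemma}

\begin{proof}
Both claims are immediate for $u=\varepsilon$. Otherwise, add a clique at one
end of the path and discard the sets containing both ends of the new linking
edge. This gives
\[
 P_{u\eta}=(1+(q+\eta)x)P_u-x^2P_{u^-},\qquad
 P_{\xi u}=(1+(q+\xi)x)P_u-x^2P_{{}^-u},
\]
and \eqref{eq:D} is the difference. Next, $P_u+xD_u\succeq P_u-xP_{u^-}$. By
\eqref{eq:delete}, the right side is the independence polynomial of the path
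with its last exit deleted. In that graph the $|u|$ entrances are independent.
\end{proof}

\subsection{Adjacent exchanges}

We shall exchange the two displayed middle letters in a cyclic word
\begin{equation}\label{eq:form}
 w=(1\,z^R\,1)(0\,z\,0)\,u,
 \qquad\text{obtaining}\qquad
 w^\star=(1\,z^R\,0)(1\,z\,0)\,u.
\end{equation}
Here $z$ and $u$ may be empty. We put $r=|z|+2$, so that $\alpha=2r+|u|$. The
factor $1z^R10z0$ and its reversal are the factors that Markoff's condition
forbids. The first lemma says that an exchange is available until we reach $b$.

\begin{lemma}\label{lem:find}
Up to rotation and reversal, every cyclic word $w$ of length $\alpha$ with
$\rho$ ones either equals $b$ or has the form \eqref{eq:form}.
\end{lemma}

\begin{proof}
Put $\theta=\rho/\alpha$, and define the $\alpha$-periodic \emph{discrepancy}
$f\colon\mathbb Z\to\mathbb R$ by $f(0)=0$ and $f(k+1)-f(k)=w_k-\theta$. Call
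the points where $f$ attains its maximum \emph{peaks}, and those where it
attains its minimum \emph{troughs}. Let $L\le\alpha$ be the largest distance
between two consecutive peaks or two consecutive troughs. Reversing $w$
replaces $f(k)$ by $-f(-k)$, and so interchanges peaks and troughs. After a
reversal and a rotation we may therefore assume that $0$ and $L$ are
consecutive peaks. Then $f\le0$ everywhere, and $f(k)<0$ for $0<k<L$.

If $\min f>-1$, then the integer $f(k)+k\theta$ lies in $(k\theta-1,k\theta]$.
It thus equals $\floor{k\theta}$ for all $k$, and $w=b$.

Suppose that $\min f\le-1$. For $k\ge0$ consider the integer
\[
 g(k)=f(k)+f(-k)=\sum_{j=0}^{k-1}(w_j-w_{-1-j}).
\]
For $0<k<L$ it is negative, hence at most $-1$. Any $L$ consecutive integers
include a trough, so $-k$ is a trough for some $k$ with $0<k<L$. For this $k$
we have $g(k)<\min f\le-1$.

Let $r$ be the least positive integer with $g(r)\le-2$; then $r<L$. Since $g$
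moves in steps of at most one, $r\ge2$ and
\[
 g(0)=0,\qquad g(1)=\dots=g(r-1)=-1,\qquad g(r)=-2.
\]
This says precisely that $w_{-r}\cdots w_{r-1}=(1z^R1)(0z0)$, where
$z=w_1\cdots w_{r-2}$. Finally $g(\alpha-r)=g(r)$ by periodicity, so
$r\le\alpha-r$ by the choice of $r$. The factor therefore fits in one period.
\end{proof}

The exchange corresponds to the block reversal of \cite{Wang} in which one
block has length two. In this case its effect can be computed directly.

\begin{lemma}\label{lem:swap}
Let $w$, $w^\star$ and $r$ be as in \eqref{eq:form}.
\begin{enumerate}
\item[(a)] $I(C_q(w^\star))-I(C_q(w))=x^{2r}(P_u+xD_u)$. Thus the exchange
preserves $i_j$ for $j<2r$ and strictly increases it for $2r\le j\le\alpha$.
\item[(b)] The word $w$ is not $r$-balanced. For $k<r$, it is $k$-balanced if
and only if $w^\star$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $U=z\,0u1\,z^R$, so that $w=10U$ and $w^\star=01U$ as cyclic words. The
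two graphs arise from the ring $C_q(00U)$ by adding an unmarked vertex to its
first and to its second clique, respectively. Applying \eqref{eq:delete} at
this vertex gives
\[
 I(C_q(w^\star))-I(C_q(w))=x(P_{U0}-P_{0U})=xD_{0U0}.
\]
Now $0U0=(0z)(0u1)(0z)^R$ and $|0z|=r-1$. Removing pairs of end letters by
\eqref{eq:D}, we get
$xD_{0U0}=x^{2r-1}D_{0u1}=x^{2r}(P_u+xD_u)$. The positivity follows from
Lemma~\ref{lem:path}.

(b) The weights of $1z^R1$ and $0z0$ differ by two. For $1\le s<r$, only two
occurrences of factors of length $s$ contain exactly one of the exchanged
letters. They are $y^R1$ and $0y$, where $y$ consists of the first $s-1$
letters of $z$. They become $y^R0$ and $1y$, so they trade weights. All other
factors of length $s$ keep their weights.
\end{proof}

\subsection{Comparison and equality cases}

\begin{theorem}\label{thm:order}
Let $w$ be a cyclic word of length $\alpha$ with $\rho$ ones, and let
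$0\le\beta\le\alpha$. Then $i_\beta(C_q(w))\le i_\beta(C_q(b))$, with equality
exactly when $w$ is $\floor{\beta/2}$-balanced.
\end{theorem}

\begin{proof}
There are finitely many words, so we may use downward induction on
$i_\alpha(C_q(w))$. The claim holds for $b$ and is unaffected by rotation and
reversal. By Lemma~\ref{lem:find} we may thus assume that $w$ has the form
\eqref{eq:form}. The exchange increases $i_\alpha$, so the claim holds for
$w^\star$. We now apply Lemma~\ref{lem:swap}.

If $\beta\ge2r$, then $w$ is not $\floor{\beta/2}$-balanced, and
$i_\beta(C_q(w))<i_\beta(C_q(w^\star))\le i_\beta(C_q(b))$. If $\beta<2r$, the
exchange changes neither $i_\beta$ nor the property of being
$\floor{\beta/2}$-balanced, so the claim passes from $w^\star$ to $w$.
\end{proof}

\section{Excluding extra edges and identifying the extremal graphs}

\subsection{The cost of extra edges}

\begin{lemma}\label{lem:loss}
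Let $a\ge2$, $m\ge0$ and $n\ge a(m+3)$, and put $d=n-\ceil{n/a}$. If $G$ has
order $n$, $\alpha(G)\le a$ and $e(G)\ge t(n,a)+m$, then
\[
 \tau_a(n)-I(G)\succeq x\,\delta_{a-1}(d,m).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $a$ and $m$ at once. The case $m=0$ is Zykov's
theorem, so let $m\ge1$. Put $c=\ceil{n/a}$. Then $c\ge4$ and
$d\ge(a-1)(m+3)$.

\smallskip
\emph{Case 1: some vertex $v$ has degree at least $c$.}
Put $j=\min\{\deg v-c+1,\,m\}$, so that $j\ge1$. We have
$e(G-v)\ge t(n-1,a)+m-j$, by \eqref{eq:t} if $j<m$ and by Tur\'an's bound if
$j=m$. Also $n-1\ge a(m-j+3)$ and $n-1-\ceil{(n-1)/a}\ge d-j$. Induction and
\eqref{eq:convex} therefore give
\[
 \tau_a(n-1)-I(G-v)\succeq x\,\delta_{a-1}(d-j,m-j).
\]
The graph $G-N[v]$ has at most $d-j$ vertices, so Zykov's theorem gives
\[
 x\tau_{a-1}(d)-xI(G-N[v])\succeq x\,\delta_{a-1}(d,j).
\]
By \eqref{eq:delete} and \eqref{eq:tau}, the sum of these two inequalities is
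the claim.

\smallskip
\emph{Case 2: all degrees are at most $c-1$.}
Since $n>(c-1)a$, the graph $G$ is not $(c-1)$-colorable. By Brooks' theorem it
is a disjoint union $K_c\sqcup G'$. Here $G'$ has order $d$,
$\alpha(G')\le a-1$, and $e(G')\ge t(d,a-1)+m$ by \eqref{eq:t}. As $m\ge1$ and
$t(d,1)=\binom d2$, we must have $a\ge3$. Put $c'=\ceil{d/(a-1)}\le c$. By
\eqref{eq:tau} and induction,
\[
 \tau_a(n)-I(G)=(1+cx)\bigl(\tau_{a-1}(d)-I(G')\bigr)
 \succeq x(1+cx)\,\delta_{a-2}(d-c',m).
\]
The graph $K_c\sqcup T(d-c',a-2)$ is $T(n,a)$ with a clique of order $c'$
removed, so it equals $T(n-c',a-1)$. This fact and Zykov's theorem give,
respectively,
\begin{align*}
 (1+cx)\,\tau_{a-2}(d-c')&=\tau_{a-1}(n-c'),\\
 (1+cx)\,\tau_{a-2}(d-c'-m)&\preceq\tau_{a-1}(n-c'-m).
\end{align*}
Hence $\tau_a(n)-I(G)\succeq x\,\delta_{a-1}(n-c',m)$. Since $n-c'\ge d$, the
claim follows from \eqref{eq:convex}.
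\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $p=\beta-2$, so that $q\ge3p(\alpha+1)>3\alpha$. If
$e(G)\le t(n,\alpha)+\alpha$, the result follows from
Proposition~\ref{prop:few} and Theorem~\ref{thm:order}. It remains to show that
$i_\beta(G)<i_\beta(B(n,\alpha))$ when $e(G)\ge t(n,\alpha)+\alpha+1$. The
estimates that follow are those of \cite[Section~5]{Wang}.

Since $q\ge\alpha+4$, Lemma~\ref{lem:loss} applies with $a=\alpha$ and
$m=\alpha+1$. The polynomial $\delta_{\alpha-1}(d,\alpha+1)$ is the sum of the
$\alpha+1$ increments $\tau_{\alpha-1}(N)-\tau_{\alpha-1}(N-1)$ with
$d-\alpha\le N\le d$. For these $N$ we have
$N\ge(\alpha-1)q-\alpha\ge(\alpha-1)(q-2)$, so every clique of $T(N,\alpha-1)$
has at least $q-2$ vertices. By \eqref{eq:tau}, each increment dominates
$x(1+(q-2)x)^{\alpha-2}$. Thus
\[
 \tau_\alpha(n)-I(G)\succeq(\alpha+1)\,x^2\,(1+(q-2)x)^{\alpha-2}.
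\]
On the other hand, an independent set of $T(n,\alpha)$ is lost in
$B(n,\alpha)$ only if it contains one of the $\alpha$ linking edges. So
\[
 \tau_\alpha(n)-I(B(n,\alpha))\preceq\alpha\,x^2\,(1+(q+1)x)^{\alpha-2}.
\]
Comparing coefficients of $x^\beta$, it suffices that
$(\alpha+1)(q-2)^p>\alpha(q+1)^p$. This holds by Bernoulli's inequality:
\[
 \Bigl(\frac{q-2}{q+1}\Bigr)^p\ge1-\frac{3p}{q+1}>1-\frac1{\alpha+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:fixed} covers the degrees $3,\dots,\alpha$.
Proposition~\ref{prop:few} implies $e(G)\ge t(n,\alpha)+\alpha$, which covers
degree $2$. All other coefficients of the two polynomials agree.

If the polynomials are equal, then Theorem~\ref{thm:fixed} with $\beta=\alpha$
gives $G\cong C_q(w)$ for a $\floor{\alpha/2}$-balanced word $w$. By
Lemma~\ref{lem:swap}(b), no such word has the form \eqref{eq:form}, where
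$r\le\alpha/2$. Lemma~\ref{lem:find} now gives $G\cong C_q(b)=B(n,\alpha)$. The
converse is clear.
\end{proof}

\section{An example}

An exchange need not take place at a shortest imbalance, and $z$ need not be a
palindrome. Let $\alpha=8$, $\rho=4$ and $w=11010010$. Both $11$ and $00$
occur in $w$, but never side by side. The word has the form \eqref{eq:form}
with $z=01$ and $u=\varepsilon$. The exchange produces $11001010$ and adds
$x^8$ to the independence polynomial. A second exchange, with $z=\varepsilon$
and $u=1010$, produces the balanced word $10101010$ and increases each of
$i_4,\dots,i_8$.

\section{Concluding remarks}

Theorem~\ref{thm:order} holds for every $q\ge2$ and contains Wang's
description of the first deficient coefficient \cite[Theorem~4.5]{Wang}.
Indeed, if $r$ is the least length at which $w$ fails to be balanced, then $w$
is $\floor{\beta/2}$-balanced exactly when $\beta<2r$.

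Proposition~\ref{prop:few} and Lemma~\ref{lem:loss} need only $q>3\alpha$ for
our purposes. The dependence of the threshold on $\beta$ comes from the last
numerical comparison alone. We have not lowered that threshold, and the
problems on smaller orders posed in \cite{Wang} are not addressed here.

\begin{thebibliography}{99}

\bibitem{Turan}
P.~Tur\'an, Egy gr\'afelm\'eleti sz\'els\H{o}\'ert\'ekfeladatr\'ol,
\emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{Zykov}
A.~A. Zykov, On some properties of linear complexes,
\emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\bibitem{BM}
V.~Bruy\`ere and H.~M\'elot, Fibonacci index and stability number of graphs: a
polyhedral study, \emph{J. Comb. Optim.} 18 (2009), 207--228.

\bibitem{LW}
F.~Lehner and S.~Wagner, Maximizing the number of independent sets of fixed
size in connected graphs with given independence number,
\emph{Graphs Combin.} 33 (2017), 1103--1118.

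\bibitem{BJ}
N.~Bougard and G.~Joret, Tur\'an's theorem and $k$-connected graphs,
\emph{J. Graph Theory} 58 (2008), 1--13.

\bibitem{Wang}
S.~Wang, Independent sets and balanced cycle-linkings in 2-connected graphs,
arXiv:2609.15637, 2026.

\bibitem{Frohmader}
A.~Frohmader, Face vectors of flag complexes,
\emph{Israel J. Math.} 164 (2008), 153--164.

\bibitem{FFK}
P.~Frankl, Z.~F\"uredi and G.~Kalai, Shadows of colored complexes,
\emph{Math. Scand.} 63 (1988), 169--178.

\bibitem{DZ}
A.~De Luca and L.~Q. Zamboni, On the extremal values of the cyclic continuants
of Motzkin and Straus, arXiv:2108.11313, 2021.

\bibitem{Reutenauer}
C.~Reutenauer, On Markoff's property and Sturmian words,
\emph{Math. Ann.} 336 (2006), 1--12.

\bibitem{GLS}
A.~Glen, A.~Lauve and F.~V. Saliola, A note on the Markoff condition and
central words, \emph{Inform. Process. Lett.} 105 (2008), 241--244.

\bibitem{Erdos}
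P.~Erd\H os, On the graph theorem of Tur\'an (in Hungarian),
\emph{Mat. Lapok} 21 (1970), 249--251.

\bibitem{Furedi}
Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability
from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015),
66--71.

\bibitem{Brooks}
R.~L. Brooks, On colouring the nodes of a network,
\emph{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

\bibitem{Brouwer}
A.~E. Brouwer, Some lotto numbers from an extension of Tur\'an's theorem,
Report ZW~152, Mathematisch Centrum, Amsterdam, 1981.

\end{thebibliography}

\end{document}
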